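# Cluster characters for infinite clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jørgensen and Palu attached a cluster map to a possibly infinite cluster tilting subcategory of a 2-Calabi–Yau category. Its domain is built from the objects which can be reached by finitely many mutations.

We remove this restriction for categories with a Calabi–Yau enhancement. Modulo 2, the map extends to a cluster character on the whole category. If the enhancement is graded, the map extends in characteristic zero to all gradable objects, and in particular to all rigid objects.

The proof uses multiplicities of Lagrangian components of deformation spaces. We show by an example that the Caldero–Chapoton formula itself can diverge.

## 0. Introduction

Cluster characters were defined by Palu [P], following Caldero and Chapoton [CC]. Let $\mathcal C$ be a Hom-finite 2-Calabi–Yau triangulated category. A *cluster character* is a map $\varphi$ from the isomorphism classes of objects to a commutative ring such that $\varphi(0)=1$, $\varphi(c\oplus d)=\varphi(c)\varphi(d)$, and
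$$\varphi(m)\varphi(\ell)=\varphi(b)+\varphi(b')\tag{0.a}$$
whenever $\dim\operatorname{Ext}^1(\ell,m)=1$ and $m\to b\to\ell$, $\ell\to b'\to m$ are the non-split triangles. Palu constructed one from each cluster tilting object.

Jørgensen and Palu [JP] considered a cluster tilting subcategory $\mathcal T$ whose set $T$ of indecomposables may be infinite. Assume that the subcategories reachable from $\mathcal T$ form a cluster structure. Their main theorem [JP, thm. 2.3] gives a cluster map $\rho$ on sums of reachable objects. It takes values in $\mathbb Z[x_t^{\pm1}]_{t\in T}$, sends $t$ to $x_t$, and satisfies the rules above. They also show that $\rho$ need not extend to $\mathcal C$ with positive Laurent values [JP, thm. 6.10].

Extensions to all objects are known when $\mathcal T$ is locally bounded [JP, sec. 5]. Paquette and Yıldırım [PY] treat discrete cluster categories of type $A$ by summing over all finitely presented submodules. Grabowski and Pressland [GP] develop much of cluster theory in infinite rank, and obtain linear independence of cluster monomials from their cluster character.

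Here we make no finiteness assumption on the $\mathcal T$-modules. We assume instead that the ground field has characteristic zero and that the Calabi–Yau property comes from an enhancement; see Paragraph 1.2.

**Theorem A.** *Suppose that $\mathcal C$ has a Calabi–Yau enhancement. There is a field $K\supseteq\mathbb F_2(x_t)_{t\in T}$ and a cluster character $\varphi:\operatorname{obj}\mathcal C\to K$ with $\varphi(t)=x_t$.*

**Theorem B.** *Suppose that the enhancement is graded. There is a field $K\supseteq\mathbb Q(x_t)_{t\in T}$ and a $K$-valued cluster character $\varphi$ on the gradable objects with $\varphi(t)=x_t$. Every rigid object, reachable or not, is gradable.*

Neither theorem needs a cluster structure. When there is one, $\varphi$ extends $\rho$ (reduced modulo 2 in Theorem A). Both theorems follow from a stronger fact: the rigid objects are linearly independent in the ring presented by the relations (0.a). This is Theorem 4.1.

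One might expect to prove such results by the formula of [PY]. This is impossible in general.

**Theorem C.** *There are $\mathcal C$, $\mathcal T$ and a finitely presented $\mathcal T$-module whose finitely presented submodules of one dimension vector form two infinite chains of projective lines.*

We do not settle whether a cluster character on all of $\mathcal C$ always exists in characteristic zero, or whether the enhancement can be dispensed with.

The method is to study the components of the deformation space of an object whose general member is rigid. They are Lagrangian, and we show that suitable multiplicities of these components are additive for (0.a). The multiplicities are a version of the Lagrangian residues of Maulik and Okounkov [MO, sec. 3.4]. The approach is inspired by the use of nilpotent varieties in [GLS] and of equivariant multiplicities in [BKK]. The correction of signs by a quadratic form is familiar from Donaldson–Thomas theory.

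Section 1 computes the signs and Section 2 contains the commutative algebra. Section 3 proves additivity, and Section 4 deduces Theorems A and B. The final Section 5 proves Theorem C and is independent of the rest.

## 1. Indices and signs

This section states the hypotheses and proves some identities for dimensions.

**(1.1) Setup.** The field $k$ is algebraically closed of characteristic zero. The category $\mathcal C$ is essentially small, $k$-linear, Hom-finite, Krull–Schmidt, triangulated and 2-Calabi–Yau, with suspension $\Sigma$. The subcategory $\mathcal T=\operatorname{add}T$ is cluster tilting.

**(1.2) Enhancements and gradings.** A *Calabi–Yau enhancement* is a pretriangulated dg category $\mathcal B$ with $H^0\mathcal B=\mathcal C$ which has a cyclic minimal model of dimension 2. Thus the spaces $\operatorname{Ext}^*(x,y)$ carry $A_\infty$-operations $m_p$, $p\geq2$, and perfect graded symmetric pairings
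$$\omega:\operatorname{Ext}^i(x,y)\times\operatorname{Ext}^{2-i}(y,x)\to k$$
for which $\omega(m_p(a_1,\dots,a_p),a_{p+1})$ is cyclically symmetric up to the usual signs. This is the strict form of a right Calabi–Yau structure; see [KS, sec. 10], and [KL] for cluster categories.

A *grading* consists of a Krull–Schmidt triangulated category $\mathcal D$ with Serre functor $\Sigma^2\sigma$ and a triangle functor $\pi:\mathcal D\to\mathcal C$ inducing a full embedding of the orbit category:
$$\mathcal C(\pi x,\pi y)=\bigoplus_{j\in\mathbb Z}\mathcal D(x,\sigma^jy).$$
We call $j$ the *weight*, and objects in the essential image of $\pi$ *gradable*. We require the following.

* The objects of $\mathcal T$ are gradable.
* Up to quasi-equivalence, the weights lift to the morphism complexes of $\mathcal B$ between objects of $\mathcal D$, and the weight zero part enhances $\mathcal D$.
* On these objects the cyclic minimal model can be chosen homogeneous, with $\omega$ pairing weight $j$ with weight $1-j$.

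The definition is modelled on cluster categories, which are triangulated hulls of orbit categories $\mathcal D/\sigma$. When $\mathcal C=\mathcal D/\sigma$, every object is gradable.

In Sections 1–4 we treat two cases together.

* **Case U.** There is an enhancement. Put $\mathbb K=\mathbb F_2$, $\mathcal D=\mathcal C$ and $\sigma=\pi=\mathrm{id}$. All objects count as gradable, and only the weight $j=0$ occurs.
* **Case G.** There is a graded enhancement. Put $\mathbb K=\mathbb Z$.

A finite dimensional $\mathbb Z$-graded algebra with local degree zero part is local. Hence $\pi$ preserves indecomposability, and identifies two indecomposables only if they lie in one $\sigma$-orbit. The subcategory $\widetilde{\mathcal T}=\pi^{-1}\mathcal T$ is cluster tilting: the homogeneous components of an approximation in $\mathcal C$ give one in $\mathcal D$.

The next lemma is [AO, thm. 5.4] in finite rank.

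**(1.3) Lemma.** *In Case G, every rigid object is gradable.*

*Proof.* A rigid object is the cone of some $f:t_1\to t_0$ in $\mathcal T$ whose orbit under $\Gamma=\operatorname{Aut}t_0\times\operatorname{Aut}t_1$ is open [DK, sec. 2]. The action of $k^\times$ by weights preserves the unique open orbit. So the stabiliser of $f$ in $\Gamma\rtimes k^\times$ contains a one-dimensional torus mapping onto $k^\times$.

Conjugate it into the maximal torus generated by $k^\times$ and the scalings of the indecomposable summands. The entries of $f$ become homogeneous of weights $a_p-b_q$ for some rational numbers $a_p,b_q$. Rounding these numbers down preserves their integral differences, so $f$ lifts to $\mathcal D$. ∎

**(1.4) Indices.** The following applies to $(\mathcal D,\widetilde{\mathcal T},\sigma)$, and equally to $(\mathcal C,\mathcal T,\mathrm{id})$.

Put $Fx=\mathcal D(-,x)|_{\widetilde{\mathcal T}}$. This induces an equivalence $\mathcal D/[\Sigma\widetilde{\mathcal T}]\simeq\operatorname{mod}\widetilde{\mathcal T}$. A triangle $t_1\to t_0\to x$ with $t_i\in\widetilde{\mathcal T}$ defines $\operatorname{ind}x=[t_0]-[t_1]$ in the split Grothendieck group. Write
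$$\langle[t],M\rangle=\dim M(t),\qquad h(x,y)=\dim\operatorname{Hom}(Fx,Fy),$$
and let $E(x,y)$ be the dimension of the space of maps $x\to\Sigma y$ factoring through $\Sigma\widetilde{\mathcal T}$.

This space is the cokernel of $Fy(t_0)\to Fy(t_1)$, while the kernel is $\operatorname{Hom}(Fx,Fy)$. Serre duality and the exact sequence $0\to F\Sigma\sigma x\to F\Sigma^2\sigma t_1\to F\Sigma^2\sigma t_0$ identify the dual of the cokernel with $\operatorname{Hom}(Fy,F\Sigma\sigma x)$. Therefore
$$\langle\operatorname{ind}x,Fy\rangle=h(x,y)-E(x,y),\qquad E(x,y)=h(y,\Sigma\sigma x),\tag{1.a}$$
$$\dim\mathcal D(x,\Sigma y)=E(x,y)+h(x,\Sigma y)=E(x,y)+E(y,\sigma x).\tag{1.b}$$

By [JS, thm. A] there is a homomorphism $\theta:K_0(\operatorname{mod}\widetilde{\mathcal T})\to K_0^{\rm split}(\widetilde{\mathcal T})$ such that every triangle $m\to b\to\ell\xrightarrow{\varepsilon}\Sigma m$ satisfies
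$$\operatorname{ind}b=\operatorname{ind}(m\oplus\ell)+\theta(\operatorname{Im}F\varepsilon).\tag{1.c}$$
We use the sign convention of [JP]. In particular $\theta(Fx)=-\operatorname{ind}x-\operatorname{ind}\Sigma^{-1}x$.

**(1.5) Lemma.** $\langle\theta M,N\rangle=-\langle\sigma^{-1}\theta N,M\rangle$.

*Proof.* By (1.a),
$$-\langle\theta Fx,Fy\rangle=h(x,y)-h(y,\sigma x)-E(x,y)+h(\Sigma^{-1}x,y).$$
Add the same expression for the pair $(y,\sigma x)$. The first two terms cancel. By (1.a) and (1.b), the third terms add up to $-\dim\mathcal D(x,\Sigma y)$ and the fourth terms to $\dim\mathcal D(\Sigma^{-1}x,y)$. ∎

**(1.6) A quadratic form.** The simple $\mathcal T$-modules are finitely presented [JP, 1.4]. Taking $N$ simple in Lemma 1.5 shows that $\theta M$ depends only on the dimension vector of a $\mathcal T$-module $M$.

For $a\in K_0(\operatorname{mod}\widetilde{\mathcal T})$ define $\bar a\in\mathbb Z^T$ by $\bar a(\pi t)=\sum_j\langle[\sigma^jt],a\rangle$. Let $\Delta$ be the group of these vectors. We have $\theta\bar a=\pi\theta a$.

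In Case G put $\beta(a,a')=\sum_{j\text{ even}}\langle\sigma^j\theta a,a'\rangle$. Lemma 1.5 gives
$$\langle\sigma^j\theta a,a'\rangle=-\langle\sigma^{-1-j}\theta a',a\rangle,\tag{1.d}$$
so $\beta(a,a')-\beta(a',a)=\langle\theta\bar a,\bar a'\rangle$. If $\bar a=0$, then $\pi\theta a=0$, so $\theta a=(1-\sigma)g$ for some $g$, and
$$\beta(a,a)=\sum_j(-1)^j\langle\sigma^jg,a\rangle\equiv\langle\pi g,\bar a\rangle=0\pmod2.$$
Hence $q(\bar a)=\beta(a,a)$ is a well-defined map $\Delta\to\mathbb Z/2$, with
$$q(\bar a+\bar a')=q(\bar a)+q(\bar a')+\langle\theta\bar a,\bar a'\rangle.\tag{1.e}$$
In Case U signs play no role, and we put $q=0$.

Write $E_j(x,y)=E(x,\sigma^jy)$. By (1.b), the weight $j$ part of $\operatorname{Ext}^1(\pi x,\pi y)$ has dimension $E_j(x,y)+E_{1-j}(y,x)$ in Case G.

**(1.7) Lemma.** *Let $m\to b\to\ell\xrightarrow{\varepsilon}\Sigma m$ be a triangle in $\mathcal D$. Put $c=m\oplus\ell$ and $D=\operatorname{Im}F\varepsilon$. Let $r(d)$ and $r'(d)$ be the ranks of the maps*
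$$\mathcal D(d,\ell)\to\mathcal D(d,\Sigma m),\qquad\mathcal D(m,d)\to\mathcal D(\ell,\Sigma d)$$
*induced by $\varepsilon$.*

1. $E(d,c)-E(d,b)-r(d)=-\langle\operatorname{ind}d,D\rangle$.
2. $E(c,d)-E(b,d)-r'(d)=\langle\operatorname{ind}\sigma^{-1}d,D\rangle$.
3. *Put $n_j=r(\sigma^{-j}c)+r'(\sigma^jb)$ and $\kappa_j=E_j(c,c)-E_j(b,b)-n_j$. Then $\sum_j\kappa_j=0$, and in Case G*
$$\prod_j(1-2j)^{\kappa_j}=(-1)^{\langle\operatorname{ind}\pi c,\bar D\rangle+q(\bar D)}.$$

*Proof.* (1) Choose a triangle $t_1\to t_0\to d$, and let $e(M)$ be the cokernel of $M(t_0)\to M(t_1)$. Write $r(d)=r_0+r_1$, where $r_0$ is the dimension of the kernel of $e(Fm)\to e(Fb)$ and $r_1$ is the rank of $\operatorname{Hom}(Fd,F\ell)\to\operatorname{Hom}(Fd,D)$.

Let $Z=\operatorname{Ker}F\varepsilon$. Right exactness of $e$ gives $E(d,b)=E(d,m)-r_0+\dim e(Z)$. The snake lemma for $0\to Z\to F\ell\to D\to0$ gives $\dim e(Z)=E(d,\ell)-r_1+\langle\operatorname{ind}d,D\rangle$.

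(2) The long exact sequence and Serre duality give
$$\dim\mathcal D(c,\Sigma d)-\dim\mathcal D(b,\Sigma d)=r'(d)+r(\sigma^{-1}d).$$
Apply (1.b), and (1) for $\sigma^{-1}d$.

(3) With $g=\operatorname{ind}c$, parts (1) and (2) give
$$\kappa_j=-\langle\sigma^{-j}g,D\rangle+\langle\sigma^{j-1}(g+\theta D),D\rangle.$$
In Case U this vanishes by Lemma 1.5. In Case G, equation (1.d) gives $\kappa_j+\kappa_{1-j}=0$. The product is therefore $-1$ raised to the power $\sum_{j\text{ even}}\kappa_j$. This sum is congruent to $\langle\pi g,\bar D\rangle+\beta(D,D)$ modulo 2. ∎

## 2. Modules with isotropic support

This section describes the Hilbert series of modules supported on isotropic subschemes of a symplectic space.

**(2.1) Equivariant modules.** Let a torus act on a finite dimensional space $V$. Let $(S,\mathfrak m)$ be the ring of formal power series on $V$, and choose homogeneous coordinates. An *equivariant module* is the cokernel of a homogeneous matrix between finite free modules with homogeneous bases. These modules form an abelian category. Their associated primes are stable under the torus, so each has a finite filtration by character twists of modules $S/\mathfrak q$ with $\mathfrak q$ a stable prime.

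The Hilbert series
$$H(M)=\sum_{i\geq0}s^i\operatorname{ch}(\mathfrak m^iM/\mathfrak m^{i+1}M)$$
is a rational function of $s$ and the torus variables.

Suppose that $V$ has a homogeneous symplectic form $\omega$, and take the coordinates in Darboux pairs. A *coordinate Lagrangian* is a choice of one coordinate from each pair. A prime $\mathfrak p$ is *isotropic* if $\omega$ vanishes at the generic point of $S/\mathfrak p$, differentials being continuous ones. Then $\dim S/\mathfrak p\leq\frac12\dim V$.

**(2.2) Lemma.**

1. *A prime containing an isotropic prime is isotropic.*
2. *If $M=S/I$ has isotropic support, then so has $\operatorname{gr}M$. So have the successive flat limits of $\operatorname{gr}M$ under diagonal one-parameter subgroups of $\operatorname{Sp}(V)$.*
3. *Let $(u,v)$ be a Darboux pair. An isotropic prime stable under $(u,v)\mapsto(\tau u,\tau^{-1}v)$ contains $uv$.*

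*Proof.* Let $A$ be a domain which is a quotient of a power series ring. Let $\tau\neq0$ in $A$ satisfy $\omega\wedge d\tau=0$ generically. We claim that $\omega$ vanishes generically on each component of $\tau=0$.

Pass to the normalisation and localise at a divisor with uniformiser $\varpi$. The differentials become a free module. Write $\tau=\varpi^ef$ with $f$ a unit and $e>0$. Then $\omega\wedge(e\,d\varpi+\varpi\,df/f)=0$. Reducing modulo $\varpi$ proves the claim, since the characteristic is zero.

For (1), apply the claim along a saturated chain of primes. For (2), apply it to the components of the flat family over the $\tau$-line. Away from $\tau=0$ this family is trivialised by linear maps which rescale $\omega$, so $\omega\wedge d\tau=0$ there. For (3), contracting $\omega$ with the vector field of the action gives $d(uv)=0$. A non-zero element of the maximal ideal of $A$ has non-zero differential, so $uv=0$. ∎

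**(2.3) Lemma.** *If $M=S/I$ is equivariant with isotropic support, then*
$$H(M)=\sum_L\frac{p_L}{\prod_{x\in L}(1-s\chi_x)}.$$
*Here $L$ runs over the coordinate Lagrangians, $\chi_x$ is the character of $x$, and the $p_L$ are Laurent polynomials with integer coefficients.*

*Proof.* Degenerate $\operatorname{gr}M$ along the subgroups of Lemma 2.2(3), one Darboux pair at a time. This preserves the Hilbert series. The result has isotropic support and is equivariant for all these subgroups. It is filtered by twists of quotients by stable isotropic primes. Each such prime contains a coordinate from every pair, and so, being stable, defines a coordinate subspace of a coordinate Lagrangian. ∎

**(2.4) Leading terms.** Suppose that the coordinates have characters $\hbar^j$ or $\hbar^jz^{\pm1}$. Let $w$ be the sequence of coordinates involving $z$. No symplectic form is needed here. Put
$$\mathsf e_N(M)=\lim_{\delta\to0}\ \delta^NH(M)\big|_{s=e^{-\delta},\ \hbar=e^{2\delta}}\ \in\mathbb Q(z)$$
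when the limit exists. Note that $1-s\hbar^j$ is asymptotic to $(1-2j)\delta$.

Consider modules killed by $w$ and of dimension at most $N$. By induction on the dimension, $H(M)$ is a combination, with Laurent polynomial coefficients, of products of at most $\dim M$ factors $(1-s\hbar^j)^{-1}$. So $\mathsf e_N(M)$ exists, vanishes if $\dim M<N$, and is unaffected by twists by $s$ or $\hbar$.

Any equivariant good filtration may be used to compute it, since the associated graded modules of two such filtrations have the same class modulo twists by $s$. In particular $\mathsf e_N$ is additive on these modules.

**(2.5) Lemma.** *If $\dim(\operatorname{gr}M/w\operatorname{gr}M)\leq N$, then $\mathsf e_N(M)$ exists and*
$$\mathsf e_N(M)\prod_w(1-z^{\pm1})=\sum_i(-1)^i\mathsf e_N\big(H_i(w;M)\big),$$
*where $H_i(w;-)$ is Koszul homology.*

*Proof.* We follow Serre's argument for multiplicities [S, ch. IV.A]. The series $H(M)\prod_w(1-s\chi_w)$ is the alternating sum of the Hilbert series of the modules $H_i(w;\operatorname{gr}M)$. These have dimension at most $N$, and form the first page of the spectral sequence of the filtered Koszul complex.

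Passing to the next page removes pairs of modules which lie in consecutive homological degrees and differ by a twist by $s$. This preserves the alternating sum of the $\mathsf e_N$. By the Artin–Rees lemma, finitely many steps lead to the associated graded modules of good filtrations on the $H_i(w;M)$. ∎

## 3. Deformation spaces

This section attaches integers to the rigid components of a deformation space and proves an exchange identity for them. We suppress $\pi$. Indices are now taken in $\mathcal C$, and $\bar E$, $\bar r$, $\bar r'$ denote the numbers of Section 1 computed in $\mathcal C$.

**(3.1) The Maurer–Cartan ring.** Let $c=(c_1,\dots,c_n)$ be a list of objects of $\mathcal D$, viewed as a formal direct sum. Put $V=\operatorname{Ext}^1(c,c)$. Give a coordinate on the weight $j$ part of $\operatorname{Ext}^1(c_p,c_q)$ the character $\hbar^jz_p/z_q$. The form $\omega$ is symplectic and homogeneous.

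Let $\xi\in V\otimes S$ be the universal element. With the sign conventions of the bar construction, set
$$\mu=\sum_pm_p(\xi,\dots,\xi),\qquad R(c)=S/(\text{coordinates of }\mu).$$
Inserting $\xi$ into the $m_p$ in all possible ways gives differentials $\partial$ on $\operatorname{Ext}^*(c,c)\otimes R(c)$, and on $\operatorname{Ext}^*(t,c)\otimes R(c)$ for $t\in T$. The coordinates of $\mu$ and the entries of $\partial$ are homogeneous.

Reduce these complexes to the residue field of a prime $\mathfrak p$. Call $\mathfrak p$ *rigid* if the first complex is exact in degree 1. The *rank vector* of $\mathfrak p$ is the element of $\mathbb Z^T$ recording the ranks of $\partial:\operatorname{Ext}^0(t,c)\to\operatorname{Ext}^1(t,c)$.

For $a\in\mathbb Z^T$, let $M_a(c)$ be the image of $R(c)$ in $\prod R(c)_{\mathfrak p}$, where $\mathfrak p$ runs over the rigid minimal primes with rank vector $a$. This is an equivariant quotient of $S$, and it is zero for all but finitely many $a$. By uniqueness of minimal models, replacing entries of the list by their direct sum only restricts the torus.

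**(3.2) Lemma.** *The support of $M_a(c)$ is isotropic.*

*Proof.* Work over the residue field of a rigid prime $\mathfrak p$. The Jacobian of $\mu$ is $\partial^1$, so the generic tangent space of $S/\mathfrak p$ lies in $\operatorname{Ker}\partial^1$. Cyclicity gives $\operatorname{Ker}\partial^1=(\operatorname{Im}\partial^0)^\perp$, and rigidity gives $\operatorname{Ker}\partial^1=\operatorname{Im}\partial^0$. So $\mathfrak p$ is isotropic. Now use Lemma 2.2(1). ∎

**(3.3) Definition.** For a pair $(c,d)$ put $z_c=1$, $z_d=z$, and
$$N=\bar E(c,c)+\bar E(d,d),$$
$$\Pi(c,d)=(1-z)^{\bar E(d,c)}(1-z^{-1})^{\bar E(c,d)}\prod_j(1-2j)^{E_j(c,c)+E_j(d,d)}.$$
Thus $2N$ is the dimension of $\operatorname{Ext}^1(c,c)\oplus\operatorname{Ext}^1(d,d)$. Set
$$\lambda_a(c,d)=\lim_{z\to1}\ \Pi(c,d)\,\mathsf e_N\big(M_a(c,d)\big).$$

**(3.4) Lemma.** *This limit is an integer. Its class in $\mathbb K$ depends only on the isomorphism class of $c\oplus d$ in $\mathcal C$.*

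*Proof.* Refine $(c,d)$ to a list of indecomposables and apply Lemma 2.3. By (1.b) there is a coordinate Lagrangian $L_0$ containing $E_j(c_p,c_q)$ coordinates from the weight $j$ part of each $\operatorname{Ext}^1(c_p,c_q)$. The factors of $\Pi(c,d)$ are the leading coefficients of the $1-s\chi_x$ for $x\in L_0$.

The term of $L$ therefore contributes $p_L(1)$ times one ratio for each Darboux pair. The ratio is 1 if $L$ and $L_0$ choose the same coordinate. Otherwise it is $\pm1$ in Case U. In Case G it is then $-1$, because the characters of a pair satisfy $(s\chi)(s\chi')=s^2\hbar=1$. In both cases
$$\lambda_a(c,d)=\sum_L(-1)^{|L\setminus L_0|}p_L(1)\quad\text{in }\mathbb K.$$
The right side does not depend on how the summands are divided between $c$ and $d$. Replacing a summand by a $\sigma$-translate only changes coordinates on the torus, so it has no effect either. ∎

We write $\lambda_a(c\oplus d)\in\mathbb K$ for this class. In Case U it is the parity of the Hilbert–Samuel multiplicity of $M_a$ in dimension $\frac12\dim V$.

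**(3.5) Setup.** For the rest of the section, let $m,\ell,d$ be gradable objects with $\dim\operatorname{Ext}^1(\ell,m)=1$. Take non-split triangles
$$m\to b\to\ell\xrightarrow{\varepsilon}\Sigma m,\qquad\ell\to b'\to m\xrightarrow{\varepsilon'}\Sigma\ell.$$
Choose lifts to $\mathcal D$ for which $\varepsilon$ has weight 0. In Case G the weight of $\varepsilon'$ is then 1, and another lift of $m$ exchanges the two weights. Hence $b$ and $b'$ are gradable. Let $\bar D,\bar D'\in\Delta$ be the dimension vectors of the images of $F\varepsilon$ and $F\varepsilon'$, and put $c=m\oplus\ell$.

We use the list $(m,\ell,d)$. Let $u$ and $v$ be the coordinates of $\varepsilon$ and $\varepsilon'$. Let $y$ denote the coordinates on the self-extensions of the three entries, and $w$ the remaining ones.

A homogeneous series contains at most one power of $u$ for each monomial in $v,y,w$. It therefore lies in $\widetilde S=k[u][[v,y,w]]$. The map $\widetilde S\to S$ is flat and kills no non-zero equivariant module, so the two rings have equivalent categories of equivariant modules. The element $u-1$ lies in no stable prime of $\widetilde S$, so it is a non-zero-divisor on these modules. Hence $M\mapsto M|_{u=1}$ is a well-defined exact functor. The same holds for $M\mapsto M|_{v=1}$, where we use the other lift of $m$.

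**(3.6) Lemma.** *There is an isomorphism, equivariant for $z$ and $\hbar$,*
$$M_a(m,\ell,d)|_{u=1}\cong M_{a-\bar D}(b,d)[[B/k\varepsilon]].$$
*The right side adjoins coordinates on $B/k\varepsilon$, where $B\subseteq V$ is a sum of three parts. These have dimension $\bar r(d)$ in $\operatorname{Ext}^1(d,c)$, dimension $\bar r'(d)$ in $\operatorname{Ext}^1(c,d)$, and dimension $n_j$ in each weight $j$ of $\operatorname{Ext}^1(c,c)$.*

*Proof.* The construction of $M_a$ makes sense over $\widetilde S$, and over its completions $S$ and $S'=k[[u-1,v,y,w]]$. It commutes with both base changes. Indeed, flat maps of regular rings have Cohen–Macaulay fibres. So the associated primes of the extended module are exactly the minimal primes lying over the selected ones [M, sec. 23]. Ranks are unchanged by extension of residue fields. We may thus compute over $S'$ and then divide by $u-1$.

Over $S'$, the series $\mu$ and the differentials $\partial$ are those of the list $(\tilde b,d)$. Here $\tilde b$ is the twisted complex $(m\oplus\ell,\varepsilon)$, which is isomorphic to $b$.

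Consider the $A_\infty$-category of twisted complexes on $\tilde b$, $d$ and the objects of $T$. By the decomposition theorem [Ka, sec. 5], it is $A_\infty$-isomorphic to the direct sum of its minimal model and an acyclic part with $m_p=0$ for $p\geq2$. This can be done compatibly with weights. The acyclic part multiplies the Maurer–Cartan scheme by the formal neighbourhood of zero in
$$B=\operatorname{Im}\big(m_1:\operatorname{Ext}^0(c\oplus d,c\oplus d)\to V\big).$$
It does not affect rigidity, and it adds $\operatorname{rank}\mathcal C(t,\varepsilon)=\bar D(t)$ to the rank vector. So over $S'$ our module is $M_{a-\bar D}(b,d)[[B]]$.

We have $\varepsilon=\pm m_1(\mathrm{id}_m)\in B$, and $u-1$ has non-zero derivative along $\varepsilon$. Dividing by $u-1$ therefore removes the coordinate of $\varepsilon$.

The first two dimensions are immediate. For the third, the complex $\operatorname{Hom}(\tilde b,\tilde b)$ has the subcomplex $\operatorname{Hom}(\ell,\tilde b)$ with quotient $\operatorname{Hom}(m,\tilde b)$. The rank of its differential is the sum of their ranks and the rank of the connecting map. In degree 0 and weight $j$ this is $r(\sigma^{-j}c)+r'(\sigma^jb)=n_j$. ∎

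**(3.7) Proposition.** *With $g=\operatorname{ind}(m\oplus\ell\oplus d)$, the following holds in $\mathbb K$:*
$$\lambda_a(m\oplus\ell\oplus d)=(-1)^{\langle g,\bar D\rangle+q(\bar D)}\lambda_{a-\bar D}(b\oplus d)+(-1)^{\langle g,\bar D'\rangle+q(\bar D')}\lambda_{a-\bar D'}(b'\oplus d).$$

*Proof.* Put $M=M_a(m,\ell,d)$. Let $N$ and $N_b$ be the numbers of Definition 3.3 for $(c,d)$ and $(b,d)$. Lemma 1.7(3) gives $N=N_b+\sum_jn_j$.

The modules $H_i(w;M)$ have isotropic support in the symplectic space with coordinates $u,v,y$, of dimension $2N$. Filter them by twists of quotients by stable primes. By Lemma 2.2(3), each prime contains $u$ or $v$. There are three possibilities for the quotient, where $A$ denotes a quotient of $k[[y]]$.

* It is $A[[u]]$. Then its $\mathsf e_N$ equals $\mathsf e_{N-1}(A)$. Setting $u=1$ gives $A$, and setting $v=1$ gives 0.
* It is $A[[v]]$. Then its $\mathsf e_N$ equals $\iota\,\mathsf e_{N-1}(A)$, where $\iota=1$ in Case U and $\iota=-1$ in Case G. Setting $u=1$ gives 0, and setting $v=1$ gives $A$.
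* It is $A$. By isotropy $\dim A\leq N-1$, so its $\mathsf e_N$ vanishes. Both substitutions give 0.

Lemma 2.5 applies to $M$ and $N$ because $\operatorname{gr}M$ has isotropic support. It applies to $M|_{u=1}$ and $N-1$ by Lemma 3.6, since the relevant dimension is at most $N_b+\sum_jn_j-1$. The same goes for $M|_{v=1}$. The substitutions are exact, so they commute with Koszul homology, and we obtain
$$\mathsf e_N(M)=\mathsf e_{N-1}(M|_{u=1})+\iota\,\mathsf e_{N-1}(M|_{v=1}).\tag{3.a}$$

Since $\varepsilon$ has weight 0, Lemma 3.6 gives
$$\mathsf e_{N-1}(M|_{u=1})=\frac{\mathsf e_{N_b}\big(M_{a-\bar D}(b,d)\big)}{(1-z)^{\bar r(d)}(1-z^{-1})^{\bar r'(d)}\prod_j(1-2j)^{n_j}}.$$
Multiply by $\Pi(c,d)$. By Lemma 1.7, with (1) and (2) applied in $\mathcal C$, the result is
$$\Pi(b,d)\,\mathsf e_{N_b}\big(M_{a-\bar D}(b,d)\big)\left(\frac{1-z^{-1}}{1-z}\right)^{\langle\operatorname{ind}d,\bar D\rangle}\prod_j(1-2j)^{\kappa_j}.$$
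As $z\to1$, this gives the first term of the proposition by Lemma 1.7(3).

For the second term of (3.a), pass to the lift of $m$ for which $\varepsilon'$ has weight 0. By (1.b), exactly one of $\varepsilon,\varepsilon'$ contributes a factor to $\Pi(c,d)$. The change of lift therefore multiplies $\Pi(c,d)$ by $\iota$. This absorbs the factor $\iota$ in (3.a), and the same computation applies. ∎

## 4. Cluster characters

This section proves Theorems A and B.

Take the monoid algebra over $\mathbb K$ of the isomorphism classes $X_c$ of gradable objects under direct sum. Let $\mathcal U$ be its quotient by the relations $X_mX_\ell=X_b+X_{b'}$ of (0.a). Then $c\mapsto X_c$ is the universal cluster character on the gradable objects.

**(4.1) Theorem.** *The elements $X_c$, for $c$ running over the isomorphism classes of rigid objects, are linearly independent over $\mathbb K$ in $\mathcal U$.*

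*Proof.* Define a linear map from the monoid algebra to the group algebra of $K_0^{\rm split}(\mathcal T)$ over $\mathbb K$ by the finite sums
$$\Lambda(X_c)=\sum_{a\in\Delta}(-1)^{q(a)+\langle\operatorname{ind}c,a\rangle}\lambda_a(c)\,x^{\operatorname{ind}c+\theta a}.$$
In Proposition 3.7 write $a=a'+\bar D$ and $g'=\operatorname{ind}(b\oplus d)$. Equation (1.c) gives $g'=g+\theta\bar D$, so $g+\theta a=g'+\theta a'$. In Case G, equation (1.e) gives
$$q(a)+\langle g,a\rangle+\langle g,\bar D\rangle+q(\bar D)\equiv q(a')+\langle g',a'\rangle\pmod2.$$
The same holds for $b'$. Hence
$$\Lambda(X_{m\oplus\ell\oplus d})=\Lambda(X_{b\oplus d})+\Lambda(X_{b'\oplus d}).$$
Since $d$ is arbitrary, $\Lambda$ vanishes on the whole ideal of relations and descends to $\mathcal U$.

If $c$ is rigid, then $R(c)=k$, and its only prime is rigid with rank vector 0. Thus $\Lambda(X_c)=x^{\operatorname{ind}c}$. Non-isomorphic rigid objects have different indices [DK, thm. 2.3], which proves the theorem. ∎

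**(4.2) Corollary.** *Theorems A and B hold. Under the hypothesis of* [JP, thm. 2.3], *the character $\varphi$ agrees with the image of $\rho$ in $K$ on reachable objects.*

*Proof.* The objects of $\mathcal T$ are rigid. By Theorem 4.1, the map $x_t\mapsto X_t$ embeds $\mathbb K[x_t]_{t\in T}$ in $\mathcal U$. Inverting the non-zero elements of this subring gives a non-zero ring. Let $K$ be a quotient of it by a maximal ideal, and let $\varphi(c)$ be the image of $X_c$. Together with Lemma 1.3, this proves Theorems A and B.

Both $\varphi$ and $\rho$ satisfy the exchange relation of each mutation. So they agree by induction, provided the value being exchanged is non-zero.

An isolated vertex $t$ of the quiver stays isolated and occurs in no other exchange relation. It contributes only $t$ and its mutation, and $x_t\neq0$. At every other vertex the two middle terms are non-isomorphic. Mutation therefore preserves algebraic independence of the values at the non-isolated vertices, so these values are non-zero. ∎

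## 5. A divergent Caldero–Chapoton formula

This section proves Theorem C. The category will be a subcategory of an ultraproduct of cluster categories of finite rank.

**(5.1) The categories of finite rank.** Let $N\geq2$. The weighted projective line with weights $(N,N)$ has coordinate ring $k[x,y]$, graded by $\mathbb Z^2/\mathbb Z(N,-N)$. Put
$$\Omega=\{(h,0),\,(0,h)\mid0\leq h\leq N\}.$$
The bundle $\bigoplus_{p\in\Omega}\mathcal O(p)$ is tilting with hereditary endomorphism algebra $H$, and $\tau^{-1}\mathcal O(p)=\mathcal O(p+(1,1))$; see [GL]. Let $A$ be the path algebra of linear type $A_N$, with projectives $P_1\to\dots\to P_N$.

Let $\mathcal C_N$ be Amiot's cluster category of $H\otimes A$, the triangulated hull of $D^b(H\otimes A)/(\tau\otimes\tau)$. By [Am, sec. 4] it is Hom-finite and 2-Calabi–Yau, and the *vertices* $(p,i)=\mathcal O(p)\otimes P_i$ form a cluster tilting object. Moreover,
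$$\mathcal C_N\big((p,i),(p',j)\big)=\bigoplus_{n\geq0}k[x,y]_{p'-p+(n,n)}\otimes\operatorname{Hom}(P_i,\tau^{-n}P_j).$$
So the morphisms between vertices have a basis of monomials
$$x^ay^b\alpha^r\beta^n:(p,i)\to\big(p+(a-n,b-n),\ i+r-n\big),\qquad0\leq n<i,\quad0\leq r\leq N-i.\tag{5.a}$$
Composition is multiplication, with value zero if the inequalities fail. If the target has second entry $j$, the inequalities say $r<j$ and $n\leq N-j$.

Since $\Sigma P_i\cong\tau^{-i}P_{N+1-i}$, we also have
$$\Sigma(Y\otimes P_i)\cong\tau^iY\otimes P_{N+1-i}\quad\text{in }\mathcal C_N.\tag{5.b}$$

**(5.2) The ultraproduct.** Take a non-principal ultraproduct $\mathcal C_*$ of the $\mathcal C_N$. Replace $k$ by its ultrapower, so that $N$ is now an infinite integer. Objects, sets and modules arising as ultraproducts are called *internal*.

Call an integer *small* if it lies in $\mathbb Z+\mathbb ZN$, and call a vertex small if its entries $h$ and $i$ are small. Let $\mathcal T$ consist of the finite sums of small vertices.

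If the target of (5.a) is small, then $j$ or $N-j$ is finite, so $r$ or $n$ has a finite bound. There are then finitely many monomials from each given source. In particular $\mathcal T$ is Hom-finite, and monomials between small vertices have small $r$ and $n$.

Call an internal module over the category of all vertices *small* if it has a finite presentation by projectives at small vertices.

**(5.3) Lemma.** *Small modules are closed under kernels, cokernels and extensions.*

*Proof.* By the usual coherence argument, it is enough to show that the kernel $Z$ of a map between small projectives is finitely generated at small vertices. An internal subset of a countable set is finite, and $Z$ has finite dimensional values. It therefore suffices to show that the top of $Z$ vanishes at each vertex $\nu=(p,i)$ which is not small. By symmetry let $p=(h,0)$.

We divide each monomial from $\nu$ to a small vertex by a radical morphism starting at $\nu$.

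* If $i$ is small, then $n$ is small and $h$ is not. So $a$ is not small, and $a>0$. Divide by $x$.
* If $i$ is not small, exactly one of $r,n$ is small. If $n$ is small, then $r>0$. Divide by $\alpha$.
* If $i$ is not small and $r$ is small, then $n$ and $b$ are not small. Divide by $y\beta$ if $h>0$, and by $y$ if $h=0$.

These divisions commute with composition by morphisms of $\mathcal T$. Such a composition changes $r$ and $n$ by small amounts, so it preserves the cases. Division could affect the vanishing of a product only if $n=i$ in the second case, or $r=N-i+1$ in the third. Both equations are excluded by smallness.

By naturality, each element of $Z(\nu)$ is a sum of images of elements of $Z$ under radical morphisms. ∎

**(5.4) Proposition.** *Let $\mathcal C\subseteq\mathcal C_*$ consist of the objects $c$ for which $F\Sigma^ec$ is small for all $e\in\mathbb Z$. Then $\mathcal C$ and $\mathcal T$ satisfy Setup 1.1.*

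*Proof.* The subcategory $\mathcal C$ is thick by Lemma 5.3. We first show that it contains $\mathcal T$.

If $p$ has small entries, then $\mathcal O(p)$ is obtained from the small summands of the tilting bundle by finitely many cones and shifts. This follows from the Koszul sequences
$$0\to\mathcal O(a,b)\to\mathcal O(a',b)\oplus\mathcal O(a,b')\to\mathcal O(a',b')\to0,\qquad a\leq a',\ b\leq b'.$$
Let $t$ be a small vertex. By (5.b), $\Sigma^et\cong\mathcal O(p)\otimes P_j$ with $p$ and $j$ small. If $e\leq0$, then $\mathcal O(p)$ is a preprojective $H$-module. If $e\geq1$, then $\Sigma\mathcal O(p)$ is a preinjective $H$-module. In both cases the minimal projective resolution has two terms, each a finite sum of small summands. Hence every shift of $t$ lies in $\mathcal T*\Sigma\mathcal T$, so $t\in\mathcal C$.

For $c\in\mathcal C$, choose $t_0\to c$ with $t_0\in\mathcal T$ and $Ft_0\to Fc$ surjective. Its cocone $t_1$ is an internal sum of vertices and lies in $\mathcal C$. So $t_1\in\mathcal T$. Thus $\mathcal C=\mathcal T*\Sigma\mathcal T$. This shows that $\mathcal C$ is Hom-finite and that the rigid subcategory $\mathcal T$ is cluster tilting. Splitting of idempotents and the Calabi–Yau pairing are inherited from $\mathcal C_*$. ∎

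**(5.5) Proof of Theorem C.** For small $j$, let $W_j\in\operatorname{mod}\mathcal T$ be the cokernel of
$$x^N-y^N:F\big((0,0),j\big)\to F\big((N,0),j\big).$$
It is obtained from the second projective by setting $x=y=1$.

The modules $W_1$ and $W_N$ are one-dimensional at each small vertex $(p,i)$, with bases $\beta^{i-1}$ and $\alpha^{N-i}$. Put $W=W_1\oplus W_N$, and call $i$ the level. Then $\beta$ maps level $i$ to level $i+1$ by projection onto the first axis of $k^2$, and $\alpha$ maps level $i$ to level $i-1$ by projection onto the second axis.

Consider submodules which are one-dimensional at every vertex. Since $x$ and $y$ act as the identity, such a submodule is given by a line $l_i\subset k^2$ for each small $i$. If $l_i$ is not the second axis, all higher lines are the first axis. If $l_i$ is not the first axis, all lower lines are the second axis.

One solution has the second axis at the finite levels and the first axis elsewhere. It is not finitely generated. The others are the submodules $U(i,l)$ with an arbitrary line $l$ at level $i$, the second axis below $i$, and the first axis above $i$.

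These are finitely presented. Indeed, the truncations $W_1^{\geq i}$ and $W_N^{\leq i}$ are images of $W_i$. Their layers at level $i$ are isomorphic to the same finitely presented module $Y_i$, and there is an exact sequence
$$0\to W_1^{>i}\oplus W_N^{<i}\to U(i,l)\to Y_i\to0.$$

For each $i$ the $U(i,l)$ form a projective line. Consecutive lines meet in one point, and there are no other intersections. We get one infinite chain for $i$ finite and one for $N-i$ finite. ∎

**(5.6) Remark.** The first $n$ lines of a chain have Euler characteristic $n+1$, so the corresponding coefficient of the Caldero–Chapoton formula is infinite. All members of a chain have the same class in $K_0(\operatorname{mod}\mathcal T)$, so indexing the sum by classes does not help. Nor does restricting to rigid objects: $W$ is a quotient of $Ft$ for some $t\in\mathcal T$, so the same chains lie in a Grassmannian of $Ft$.
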